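\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{marchal}{Marchal's theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the geometric properties of minimizers in the planar three-body problem with two equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lobes of the figure-eight orbit are star-shaped, and one may ask whether other action minimizers turn in a similarly simple way. Kuang and Yan proved two such results for fixed-end minimizers of the planar three-body problem with two equal masses. If the ends of the two Jacobi vectors lie in adjacent closed quadrants, the vectors remain in adjacent closed quadrants. If they are also orthogonal at one end, then, apart from three exceptional motions, their polar angles have at most one critical point in total. We give short proofs of both theorems, allowing collisions at the ends. The main observation is that two angular momenta and the cosine of the angle between the vectors satisfy a linear system with nonnegative coefficients. This system also determines the relative direction of rotation on each side of the critical point.
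\end{abstract}

{\bf AMS classification number:} 70F07, 70F10, 37N05, 34C12

\section{Introduction}
Action minimization has been a major source of periodic solutions of the $N$-body problem since Chenciner and Montgomery \cite{CM} used it to construct the figure-eight orbit. The shape of a minimizer requires a separate study. For the figure-eight, each lobe is star-shaped \cite{CM} and even convex \cite{FM}.

The retrograde and prograde orbits of Chen \cite{CH} and Chen and Lin \cite{CL} are distinguished by the directions in which the two Jacobi vectors revolve. Prompted by these orbits, Kuang and Yan \cite{KY} studied how often the directions can change along a fixed-end minimizer when two masses are equal. Our purpose is to give simpler proofs of their two main theorems.

Let bodies of masses $1,m,m$ have positions $q_1,q_2,q_3\in\mathbb{C}$, with center of mass at the origin. In the Jacobi coordinates
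\[ Z_1=q_3-q_2,\qquad Z_2=q_1-\tfrac12(q_2+q_3), \]
the action of $Z=(Z_1,Z_2)\in H^1([0,1],\mathbb{C}^2)$ is $\mathcal{A}(Z)=\int_0^1(K+U)\,dt$, where
\[
K=\frac m4|\dot Z_1|^2+\frac{m}{2m+1}|\dot Z_2|^2,\qquad
U=\frac{m^2}{|Z_1|}+\frac{m}{|Z_2+\frac12Z_1|}+\frac{m}{|Z_2-\frac12Z_1|}.
\]
A \emph{minimizer} is a path of least action among the $H^1$ paths with the same two ends. Any two configurations, with or without collisions, are joined by a minimizer of finite action. As in \cite{KY}, we rely on the following standard result.

\begin{marchal}[\cite{Mar,CA}; see also \cite{FT}]
A fixed-end minimizer on $[0,1]$ of the planar Newtonian $N$-body problem has no collision at any time in $(0,1)$.
\end{marchal}

In particular, a minimizer is a real analytic solution of Newton's equations on $(0,1)$.

\medskip
\textbf{Notations:}
\begin{itemize}
\item $z\cdot z'=\operatorname{Re}(\bar zz')$ and $z\times z'=\operatorname{Im}(\bar zz')$. We put $Z_j=r_je^{i\theta_j}$ and $p=Z_1\cdot Z_2$. The relation $Z_1\perp Z_2$ means $p=0$, so either vector may vanish.
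\item $\overline{\mathsf Q}_1,\dots,\overline{\mathsf Q}_4$ are the closed quadrants. A path satisfies \textbf{condition (Q)} if $Z_1(0),Z_1(1)$ lie in one closed quadrant and $Z_2(0),Z_2(1)$ lie in an adjacent one.
\item A solution on $(0,1)$ is an \textbf{isosceles triangular motion} if $Z_1\perp Z_2$ and both polar angles are constant. It is a \textbf{collinear motion} if $Z_1\times Z_2\equiv0$ and $Z_2\not\equiv0$. If $Z_2\equiv0$, then $Z_1$ solves a Kepler problem and the solution is an \textbf{Euler orbit}. These three kinds of solutions are called \textbf{exceptional}.
\item $C_{[\alpha,\beta]}=\{re^{i\theta} \mid r\ge0,\ \alpha\le\theta\le\beta\}$.
\end{itemize}

The first result is Theorem 1.1 of \cite{KY}.

\begin{theorem}[Theorem \ref{quad} in Section 2]\label{main1}
If a minimizer $Z$ satisfies {\rm(Q)}, then $Z_1([0,1])$ and $Z_2([0,1])$ are contained, respectively, in two adjacent closed quadrants. Moreover, one of the following holds:
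\begin{itemize}
\item[(a)] neither $Z_1$ nor $Z_2$ meets a coordinate axis in $(0,1)$;
\item[(b)] each of $Z_1,Z_2$ lies on a coordinate axis throughout $[0,1]$, and neither vanishes in $(0,1)$;
\item[(c)] $Z_2\equiv0$, and $Z$ is an arc of an Euler orbit.
\end{itemize}
\end{theorem}

Rotating the axes gives Corollary 1.2 of \cite{KY}.

\begin{corollary}[Corollary \ref{cone} in Section 2]\label{maincone}
Let $C=C_{[\alpha,\beta]}$ with $0\le\beta-\alpha<\pi/2$, and let $C'$ be $iC$ or $-iC$. Let $Z$ be a minimizer such that the ends of $Z_1$ lie in $C$, the ends of $Z_2$ lie in $C'$, and neither vector vanishes at both ends. Then $Z_1\in C\setminus\{0\}$ and $Z_2\in C'\setminus\{0\}$ on $(0,1)$. On this interval, either both stay in the interiors of their cones or both stay on the boundaries.
\end{corollary}

The second result is Theorem 1.3 of \cite{KY}, with the last sentence added.

\begin{theorem}[Theorem \ref{angle} in Section 2]\label{main2}
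Let $Z$ be a non-exceptional minimizer satisfying {\rm(Q)}, with $Z_1\perp Z_2$ at $t=0$ or at $t=1$. Then $\theta_1$ and $\theta_2$ have at most one critical point in total in $(0,1)$. If there is one, it is nondegenerate, and $\dot\theta_1\dot\theta_2$ is positive between it and the orthogonal end and negative on its other side.
\end{theorem}

\begin{corollary}[Corollary \ref{both} in Section 2]\label{mainboth}
Let $Z$ be a non-exceptional minimizer satisfying {\rm(Q)}, with $Z_1\perp Z_2$ at both ends. Then $\dot\theta_1\dot\theta_2>0$ on $(0,1)$, and the angular momentum is nonzero.
\end{corollary}

Remark \ref{needQ} compares this statement with Corollary 1.4 of \cite{KY}.

The only previous proof of Theorem \ref{main2} that we know is the one in \cite{KY}. It begins with a four-case classification of the critical points of $\theta_j$, using derivatives up to third order. The proof of Theorem \ref{main1} there uses this classification too. Theorem \ref{main2} is then obtained by applying Corollary \ref{maincone} on subintervals in three steps. Each step is divided again according to which Jacobi vectors vanish at the orthogonal end.

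Our proofs of the two theorems need neither the classification nor the cones. The alternatives in Theorem \ref{main1} come from the single equation \eqref{veq}. Theorem \ref{main2} comes from the linear system \eqref{system}, which allows $\dot\theta_1\dot\theta_2$ to cross zero in only one direction. One use of the Cauchy--Schwarz inequality covers all degenerate ends.

\begin{remark}
Several ingredients have earlier sources. Folding a path into two quadrants was introduced by Kuang and Yan \cite{KY4} and applied to three bodies in \cite{KOXY,KY}; we keep that step. The sign of a torque is used for the figure-eight in \cite{CM,FM}. Link, Osburg, Scholz and Quaschner \cite{LOSQ} combine the torque on a side of the triangle with a kinematic identity to show that equal-mass brake orbits preserve the order of their sides until the first syzygy. Their argument, at zero angular momentum, is the closest to \eqref{system} that we know. Individual angular momenta of syzygy-free equal-mass solutions are also studied in \cite{Box}. Finally, positivity for cooperative systems is classical \cite{Kam}, and our count of zeros is a small instance of the decrease of sign changes in tridiagonal cooperative systems \cite{Smi}. None of the results in this remark is assumed below.
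\end{remark}

Section \ref{proofs} contains the proofs. Section \ref{appl} carries the conclusions over to the two families of free-end minimizers considered in \cite{KY}.

\section{The Jacobi coordinates and sign properties of minimizers}\label{proofs}
The first lemma contains all that the two theorems require of the potential.

\begin{lemma}\label{lemU}
For fixed $r_1,r_2$, and away from collisions, $U$ is a strictly increasing function of $|p|$. Newton's equations have the form
\begin{equation}\label{newton}
\ddot Z_1=a_1Z_1+b_1\,p\,Z_2,\qquad \ddot Z_2=a_2Z_2+b_2\,p\,Z_1,
\end{equation}
where $a_j,b_j$ are continuous real functions of the collision-free configuration and $b_j>0$.
\end{lemma}

\begin{proof}
With $\rho=r_1^2/4+r_2^2$ we have
\[ U=m^2/r_1+m(\rho+p)^{-1/2}+m(\rho-p)^{-1/2}. \]
For $r_1>0$ and $|p|<\rho$, this is a smooth function of $(r_1^2,r_2^2,p)$, even in $p$, with $\partial_p^2U>0$. Hence $\partial_pU=\kappa p$ with $\kappa$ continuous and positive, which proves the first claim. By the chain rule,
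\[ \nabla_{Z_1}U=2\,\frac{\partial U}{\partial (r_1^2)}\,Z_1+\kappa pZ_2, \]
and likewise with the indices exchanged. Dividing by the reduced masses $m/2$ and $2m/(2m+1)$ gives \eqref{newton}.
\end{proof}

Now consider a solution with $Z_1\times Z_2>0$ on $(0,1)$, so that we can take $\eta=\theta_2-\theta_1\in(0,\pi)$. Define
\[ w=(w_1,w_2,w_3)=\big(r_1^2\dot\theta_1,\ -r_2^2\dot\theta_2,\ \cos\eta\big). \]
Since $\frac{d}{dt}(r_j^2\dot\theta_j)=Z_j\times\ddot Z_j$ and $p\,(Z_1\times Z_2)=r_1^2r_2^2\sin\eta\cos\eta$, we obtain
\begin{equation}\label{system}
\dot w_1=k_1w_3,\qquad \dot w_2=k_2w_3,\qquad \dot w_3=\ell_1w_1+\ell_2w_2,
\end{equation}
where
\[ k_j=b_jr_1^2r_2^2\sin\eta>0,\qquad \ell_j=r_j^{-2}\sin\eta>0. \]
Along the given solution, we regard \eqref{system} as a linear system with continuous coefficients. The next lemma does not require minimality.

\begin{lemma}\label{lemsign}
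Let $Z\in H^1([0,1],\mathbb{C}^2)$ be a non-exceptional solution on $(0,1)$, with $Z_1\times Z_2>0$ there and $Z_1(1)\perp Z_2(1)$. Then for every $s\in(0,1)$ the vector $w(s)$ has both a positive entry and a negative entry.
\end{lemma}

\begin{proof}
If $w(s)=0$, then $w\equiv0$ by linearity and $Z$ is an isosceles triangular motion. So $w(s)\neq0$.

Suppose that no entry of $w(s)$ is negative. Then $w_3(s)>0$ or $\dot w_3(s)>0$, so $w_3>0$ just after $s$. As long as $w_3>0$, the entries $w_1,w_2$ increase and are therefore positive, so $w_3$ increases too and cannot return to zero. Thus all three entries are positive and increasing on $(s,1)$. If no entry of $w(s)$ is positive, the same holds for $-w$. In either case there is $\epsilon>0$ such that, near $t=1$,
\[ |\cos\eta|\ge\epsilon,\qquad r_1^2|\dot\theta_1|\ge\epsilon,\qquad r_2^2|\dot\theta_2|\ge\epsilon. \]
Since $r_1r_2\cos\eta=p\to0$ as $t\to1$, we must have $Z_j(1)=0$ for some $j$. The Cauchy--Schwarz inequality gives $r_j(t)^2\le M(1-t)$ with $M=\int_0^1|\dot Z_j|^2dt$. Therefore
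\[ |\dot Z_j|^2\ge r_j^2\dot\theta_j^2\ge\frac{\epsilon^2}{r_j^2}\ge\frac{\epsilon^2}{M(1-t)} \]
near $t=1$, which contradicts $Z\in H^1$.
\end{proof}

\begin{theorem}[Theorem \ref{main1}]\label{quad}
The Jacobi vectors of a minimizer satisfying {\rm(Q)} stay in two adjacent closed quadrants, and one of the alternatives {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
\end{theorem}

\begin{proof}
After an orthogonal map that preserves the pair of axes, the ends of $Z_1$ lie in $\overline{\mathsf Q}_1$ and those of $Z_2$ in $\overline{\mathsf Q}_2$. Write
\[ Z=(u_1+iu_2,\ -u_3+iu_4),\qquad \widetilde Z=(v_1+iv_2,\ -v_3+iv_4),\quad v_k=|u_k|. \]
The two paths have the same ends, the same $r_1,r_2$, and the same kinetic energy almost everywhere. Also
\[ |\widetilde p|=\big||u_2u_4|-|u_1u_3|\big|\le|u_2u_4-u_1u_3|=|p|, \]
with equality exactly when $u_1u_2u_3u_4\ge0$. By Lemma \ref{lemU} and the minimality of $Z$, the path $\widetilde Z$ is also a minimizer and
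\begin{equation}\label{product}
u_1u_2u_3u_4\ge0\quad\text{on }(0,1).
\end{equation}

By Marchal's theorem, $\widetilde Z$ is an analytic solution of \eqref{newton} on $(0,1)$. With $\widetilde p=v_2v_4-v_1v_3$, the first coordinate of \eqref{newton} reads $\ddot v_1=(a_1+b_1v_3^2)v_1-b_1v_2v_3v_4$. All four coordinates have this form:
\begin{equation}\label{veq}
\ddot v_k=c_kv_k-d_k\prod_{l\ne k}v_l,\qquad c_k\text{ continuous},\quad d_k>0.
\end{equation}
In particular $\ddot v_k\le c_kv_k$. Suppose $v_k$ had a zero of finite order $n$ at $s\in(0,1)$. Then $n\ge2$ because $v_k\ge0$, and $\ddot v_k/v_k\sim n(n-1)(t-s)^{-2}\to+\infty$ as $t\to s$, which is impossible. So each $v_k$ is either positive on $(0,1)$ or identically zero.

It follows that $u_k=\sigma_kv_k$ with constant signs $\sigma_k=\pm1$. We may take $\sigma_1\sigma_2\sigma_3\sigma_4=1$: this is forced by \eqref{product} unless some $v_k\equiv0$, and then $\sigma_k$ is arbitrary. The sign patterns $(\sigma_1,\sigma_2)$ of $Z_1$ and $(-\sigma_3,\sigma_4)$ of $Z_2$ then differ in exactly one place, so they define adjacent quadrants.

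If all $v_k$ are positive, we have (a). If one vanishes identically, then by \eqref{veq} so does a second. Since $Z_1\ne0$ on $(0,1)$, either $v_3\equiv v_4\equiv0$, which is (c), or exactly one coordinate of each Jacobi vector vanishes, which is (b).
\end{proof}

\begin{corollary}[Corollary \ref{maincone}]\label{cone}
Under the hypotheses of Corollary \ref{maincone}, the Jacobi vectors are nonzero and lie in their cones on $(0,1)$. They stay either both in the interiors or both on the boundaries.
\end{corollary}

\begin{proof}
Condition (Q) holds for the axes rotated by any $\gamma\in[\beta-\pi/2,\alpha]$. If $\gamma$ is interior to this interval, each $Z_j$ has an end in an open quadrant. By Theorem \ref{quad}, it stays in that open quadrant on $(0,1)$. Intersecting over these $\gamma$ gives $Z_1\in C\setminus\{0\}$ and $Z_2\in C'\setminus\{0\}$.

If one vector meets the boundary of its cone in $(0,1)$, it meets an axis for $\gamma=\alpha$ or $\gamma=\beta-\pi/2$. Then (b) holds for these axes, which intersect $C$ and $C'$ only in their boundaries.
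\end{proof}

\begin{theorem}[Theorem \ref{main2}]\label{angle}
For a non-exceptional minimizer satisfying {\rm(Q)} and having an orthogonal end, $\dot\theta_1$ and $\dot\theta_2$ have at most one zero in total in $(0,1)$. Such a zero is simple, and $\dot\theta_1\dot\theta_2$ changes there from negative to positive as one moves toward the orthogonal end.
\end{theorem}

\begin{proof}
Reversing time if necessary, let $Z_1(1)\perp Z_2(1)$. The motions in (b) and (c) are exceptional, so by Theorem \ref{quad} the vectors lie in adjacent open quadrants on $(0,1)$. They are therefore never parallel, and after a reflection $Z_1\times Z_2>0$.

Consider $f=-w_1w_2=r_1^2r_2^2\dot\theta_1\dot\theta_2$. If $w_1(s)=0$, Lemma \ref{lemsign} gives $w_2(s)w_3(s)<0$. Hence, at $s$,
\[ w_2\ne0,\qquad \dot w_1=k_1w_3\ne0,\qquad \dot f=-k_1w_2w_3>0. \]
The same holds with the indices $1$ and $2$ exchanged. So $\dot f>0$ at every zero of $f$, and $f$ has at most one zero. At that zero only one of $w_1,w_2$ vanishes, and it vanishes simply.
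\end{proof}

\begin{corollary}[Corollary \ref{mainboth}]\label{both}
For a non-exceptional minimizer satisfying {\rm(Q)} and having two orthogonal ends, $\dot\theta_1\dot\theta_2>0$ on $(0,1)$ and the angular momentum is nonzero.
\end{corollary}

\begin{proof}
As above, we may assume $Z_1\times Z_2>0$. Apply Lemma \ref{lemsign} to $Z$ and to its time reversal. At each time, both $(w_1,w_2,w_3)$ and $(-w_1,-w_2,w_3)$ have a positive and a negative entry. This forces $w_1w_2<0$, that is, $\dot\theta_1\dot\theta_2>0$. The angular momentum $\frac m2r_1^2\dot\theta_1+\frac{2m}{2m+1}r_2^2\dot\theta_2$ is then nonzero.
\end{proof}

\begin{remark}\label{needQ}
Corollary 1.4 of \cite{KY} asserts monotone angles and nonzero angular momentum when $\theta_2-\theta_1=\pi/2$ at both ends. It is stated without (Q), but its proof takes $\delta=|\theta_1(1)-\theta_1(0)|$ to be positive and uses Corollary \ref{maincone}, which requires $\delta<\pi/2$. After a rotation of the axes, Corollary \ref{both} covers $0<\delta\le\pi/2$. For $\delta=0$, Corollary \ref{cone} shows that both angles are constant.

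Some restriction on $\delta$ is necessary. For large $\lambda$, let $\lambda W$ be a minimizer with
\[ W(0)=(1,\ i),\qquad W(1)=\big(-1+i,\ -\lambda^{-4}(1+i)\big), \]
so that $\delta=3\pi/4$. Then $W$ minimizes $\int_0^1(K+\lambda^{-3}U)\,dt$. Comparison with the affine path between its ends shows that, as $\lambda\to\infty$, $W$ tends in $H^1$ to $(1-2t+it,\ i(1-t))$. This limit is collision-free on $[0,1]$, so $\ddot W=O(\lambda^{-3})$ and the convergence holds in $C^1$. Put $L=W_2\times\dot W_2$. Then $L(1)=\lambda^{-4}(1+o(1))$. By \eqref{newton}, $\lambda^3\dot L$ tends uniformly to $b_2\,t(1-t)^2(2t-1)$, with $b_2$ evaluated on the limit path. This function is positive on $(1/2,1)$. Hence $L(1/2)<0<L(1)$ for large $\lambda$, and $\theta_2$ is not monotone.
\end{remark}

\section{Applications to two families of free-end minimizers}\label{appl}
The periodic orbits of \cite{KY} arise from paths that join a collinear configuration to an isosceles one. The configurations on the real axis with the orders $q_2\le q_1\le q_3$ and $q_1\le q_2\le q_3$ form the sets
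\[ Q_S=\{Z\in\mathbb{R}^2 \mid |Z_2|\le Z_1/2\},\qquad Q_{S_1}=\{Z\in\mathbb{R}^2 \mid Z_2\le -Z_1/2\le0\}. \]
The isosceles configurations with apex $q_1$ and axis $e^{i\theta}\mathbb{R}$ form the set
\[ Q_E=\{Z \mid Z_1\in ie^{i\theta}\mathbb{R},\ Z_2\in e^{i\theta}\mathbb{R}\}. \]
We treat only the shape of the minimizers. For the exclusion of collisions at the ends and the extension to periodic or quasi-periodic orbits, see \cite{KY}.

\begin{proposition}
Let $0\le\theta\le\pi/2$, and let $Z$ minimize the action among paths from $Q_S$ to $Q_E$, or among paths from $Q_{S_1}$ to $Q_E$. Then $Z_1$ and $Z_2$ stay in adjacent closed quadrants. If $Z$ is not exceptional, its polar angles have at most one critical point in total in $(0,1)$. When there is one, the Jacobi vectors turn in opposite directions before it and in the same direction after it.
\end{proposition}

\begin{proof}
Fold $Z_1$ into $\overline{\mathsf Q}_4$ by changing the signs of its coordinates. Fold $Z_2$ into $\overline{\mathsf Q}_1$ in the case of $Q_S$, and into $\overline{\mathsf Q}_3$ in the case of $Q_{S_1}$. These folds map the boundary sets into themselves, so the folded path is admissible. Admissibility was the only use of (Q) in the proof of Theorem \ref{quad}, and every free-end minimizer is also a minimizer between its own ends. That proof therefore shows that $Z_1,Z_2$ stay in adjacent closed quadrants. In particular (Q) holds. Since $Z_1(1)\perp Z_2(1)$, Theorem \ref{angle} gives the remaining claims.
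\end{proof}

\end{document}
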